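\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newcommand{\Al}{\mathscr{A}_l}
\newcommand{\Au}{\mathscr{A}_l^{C_0}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cb}[1]{\lVert#1\rVert_{\mathrm{cb}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Unbounded Multipliers and Complemented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unbounded multipliers on operator spaces, and in particular regular operators on Hilbert $C^*$-modules, can be recognized from their graphs. We prove that a densely defined operator $A$ with densely defined Banach space adjoint is an unbounded multiplier if and only if, for every $t>0$, the graph of $tA$ is the range of a completely contractive projection.
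\end{abstract}

\maketitle

\section{Introduction}

Regular operators are the standard class of unbounded operators on Hilbert $C^*$-modules. They originate in the work of A.~Connes \cite{Con}, S.~Baaj and P.~Julg \cite{BJ}, and S.~L.~Woronowicz \cite{Wor}. H.~Schlieter and W.~Werner (\cite{SW}, \cite{Sch}) extended the notion to an arbitrary operator space $X$, under the name of unbounded multiplier. Their main theorem \cite[Theorem 3.13]{SW} gives three characterizations. According to the intrinsic one, $A$ is an unbounded multiplier if and only if there is a second operator $B$ such that $\ri\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)\oplus0$ generates a completely contractive $C_0$-group on the column space $C_4(X)$. The other two ask for a regular operator on the triple envelope, or for $B$ together with a unitary group on a Hilbert space. In each case an adjoint of $A$ has to be supplied in advance.

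We give a characterization which needs no such auxiliary object (Theorem \ref{main}). If $A$ and its Banach space adjoint are densely defined, then $A$ is an unbounded multiplier exactly when the graphs of all $tA$, $t>0$, are ranges of completely contractive projections on $C_2(X)$. The projections are not assumed to respect any algebraic structure or to depend continuously on $t$. We also show that in the criterion of Schlieter and Werner a semigroup on $C_2(X)$ can replace the group on $C_4(X)$.

For \emph{module maps} on Hilbert $C^*$-modules, the relation between regularity and \emph{orthogonal} complementation of the graph is well known; see \cite[Chapter 9]{Lan}, \cite[Corollary 3.2]{FS} and \cite{GS}. For submodules, and more generally for right $M$-ideals, contractive complementation implies orthogonal complementation (\cite[Theorem 3.10]{BEZ}). These results, like the local-global principle of \cite{Pie} and \cite{KL}, presuppose the module property or its operator space substitute. Here it is part of the conclusion. To our knowledge the characterization is new even for Hilbert $C^*$-modules, and even for bounded operators.

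It is natural to hope that a single graph, or at least any sequence $t_n\to0$, would do. We prove that one fixed, slowly decreasing sequence works for all $X$ and $A$ (Theorem \ref{rigid}). On the other hand, the criterion fails on $c_0$ whenever the numbers $1/t_n$ have unbounded gaps (Theorem \ref{gaps}). We do not determine the exact speed at which it breaks down. Two further examples show that neither complete contractivity nor the assumption on the Banach space adjoint can be omitted.

\section{Preliminaries}

Our references are \cite{BLM} and \cite{Pau} for operator spaces and \cite{EN} for $C_0$-semigroups.

\subsection{Operator spaces}

Throughout, $X$ is a complete operator space, and $L(H,K)$ denotes the bounded operators between Hilbert spaces. Linear maps are applied to matrices entrywise without change of notation. Inequalities between operator space structures refer to matrices of all sizes. We write the elements of $C_2(X)=M_{2,1}(X)$ as pairs. A subspace is \emph{completely $1$-complemented} if it is the range of a completely contractive projection.

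An \emph{operator} on $X$ is a linear map $A\colon D(A)\subseteq X\to X$. Its graph is
\[ G(A):=\{(x,Ax)\,;\;x\in D(A)\}\subseteq C_2(X). \]
If $A$ is densely defined, $A'$ denotes its Banach space adjoint. Thus $D(A')$ consists of those $g$ in the dual $X'$ for which $g\circ A$ is bounded. Density of $D(A')$ always refers to the norm of $X'$.

We fix a free ultrafilter $\U$ on $\mathbb N$. If $Y$ is the ultraproduct of operator spaces $Y_n$, then $M_{p,q}(Y)$ is the ultraproduct of the spaces $M_{p,q}(Y_n)$. Maps $T_n$ on $Y_n$ with bounded cb-norms induce a map $T$ on $Y$ with $\cb T\le\lim_\U\cb{T_n}$ (\cite[Section 2.8]{Pis}).

\subsection{Bounded multipliers}

A map $T\colon X\to X$ belongs to the set $\Al(X)$ of \emph{left adjointable multipliers} if there are a complete isometry $\eta\colon X\to L(H,K)$ and a map $T^*\colon X\to X$ with
\begin{equation}\label{adj}
\eta(Tx)^*\eta(y)=\eta(x)^*\eta(T^*y)\qquad(x,y\in X).
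\end{equation}
The map $T^*$ does not depend on $\eta$. The orthogonal projections in $\Al(X)$ are called \emph{left $M$-projections}, and their ranges \emph{right $M$-summands}.

\begin{theorem}[{\cite[Section 4]{Ble}, \cite[Corollary 4.8]{BEZ}; see \cite[Section 2]{BZ}}]\label{known}
\leavevmode
\begin{enumerate}[(i)]
\item $\Al(X)$ is a unital $C^*$-algebra, whose norm agrees with the operator norm and with the cb-norm. Moreover, $\Al(C_2(X))=M_2(\Al(X))$.
\item There is a complete isometry $\eta=j$ for which \eqref{adj} holds for all $T\in\Al(X)$.
\item A linear map $U$ on $X$ is a unitary element of $\Al(X)$ if and only if $U\oplus1$ is a surjective complete isometry of $C_2(X)$.
\end{enumerate}
\end{theorem}

We put $\ip xy:=j(x)^*j(y)$, also for columns and matrices. The following standard consequences will be used repeatedly.

\begin{lemma}\label{tools}
\leavevmode
\begin{enumerate}[(i)]
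\item Conjugation by a surjective complete isometry $X\to Y$ is a $^*$-isomorphism $\Al(X)\to\Al(Y)$.
\item For invertible $u,v\in\Al(X)$, we have $\norm{vx}\le\norm{ux}$ for all matrices $x$ if and only if $v^*v\le u^*u$.
\item A completely bounded map $T$ is a self-adjoint contraction in $\Al(X)$ if and only if $\cb{1+\ri\theta(T\oplus0)}\le(1+\theta^2)^{1/2}$ for all $\theta\in\mathbb R$.
\item An ultraproduct of positive contractions $T_n\in\Al(Y_n)$ is a positive contraction in $\Al(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear from the definition. Both conditions in (ii) say $\norm{vu^{-1}}\le1$. The inequality in (iii) is necessary by Theorem \ref{known}(i). If it holds, then $\norm T\le1$, and
\[ \re^{\ri\theta T}\oplus1=\lim_n\bigl(1+\tfrac{\ri\theta}{n}(T\oplus0)\bigr)^n \]
is completely contractive for all real $\theta$. So $\re^{\ri\theta T}$ is a unitary element of $\Al(X)$, and we differentiate at $\theta=0$. For (iv), apply (iii) to $1-2T_n$.
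\end{proof}

A continuous function of a self-adjoint multiplier is a cb-norm limit of polynomials in it. Hence the functional calculus is compatible with conjugation and with ultraproducts.

\subsection{Unbounded multipliers}

For operators $A$ and $B$ on $X$, let
\[ \hat A:=\begin{pmatrix}0&A\\B&0\end{pmatrix}\colon D(B)\times D(A)\to C_2(X),\qquad(y,x)\mapsto(Ax,By). \]

\begin{definition}[{\cite[Definitions 3.1 and 3.5]{SW}}]
An operator $A$ is an \emph{unbounded multiplier} if there is an operator $B$ such that $\ri\hat A$ generates a $C_0$-group of unitary elements of $\Al(C_2(X))$. The set of these operators is denoted by $\Au(X)$.
\end{definition}

(The word ``unitary'' is missing from \cite[Definition 3.1]{SW}, but it is used throughout that paper.) The operator $B$ is unique and is denoted by $A^*$. Clearly $\Au(X)$ is invariant under multiplication by $t>0$, and it contains $\Al(X)$. For a Hilbert $C^*$-module $E$ we have $C_2(E)=E\oplus E$, the elements of $\Al(E)$ are the adjointable operators, and those of $\Au(E)$ are the regular operators (\cite[Theorem 3.8]{SW}).

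\section{Characterizations by graphs}

\subsection{The main theorem}

Part (b) of the next theorem sharpens the intrinsic criterion of \cite{SW}. Part (c) is the operator space form of the known graph criterion for module maps. The principal point is part (d).

\begin{theorem}\label{main}
For an operator $A$ on $X$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A\in\Au(X)$.
\item There is an operator $B$ such that $\ri\hat A$ generates a completely contractive $C_0$-semigroup on $C_2(X)$.
\item $A$ and $A'$ are densely defined, and $G(A)$ is a right $M$-summand of $C_2(X)$.
\item $A$ and $A'$ are densely defined, and $G(tA)$ is completely $1$-complemented in $C_2(X)$ for every $t>0$.
\end{enumerate}
\end{theorem}

We will derive (c) from (d) by means of a stronger statement. Given a function $\omega\colon(0,1]\to(0,1]$, call $S\subseteq(0,\infty)$ \emph{$\omega$-dense} if $S$ meets $[u,u\re^{\omega(u)}]$ for all sufficiently small $u>0$.

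\begin{theorem}\label{rigid}
There is a nondecreasing function $\omega\colon(0,1]\to(0,1]$ with the following property. Let $S$ be $\omega$-dense, let $A$ be a densely defined operator on any operator space $X$, and for each $t\in S$ let $P_t$ be a completely contractive projection of $C_2(X)$ onto $G(tA)$. Then every $P_t$ is a left $M$-projection.

In particular, it suffices to test condition (d) of Theorem \ref{main} for $t\in S$.
\end{theorem}

Every dense subset of an interval $(0,\eps)$ is $\omega$-dense. So is the sequence defined by $\tau_1=1$ and $\tau_{n+1}=\tau_n\exp(-\omega(\tau_n/\re))$, which decreases to $0$.

We begin with the two easier equivalences.

\begin{proof}[Proof of the equivalence of (a) and (b)]
Unitary multipliers are completely contractive, so (a) implies (b). Conversely, let $(U_\tau)_{\tau\ge0}$ be the semigroup in (b), and let $\gamma:=1\oplus(-1)\in\Al(C_2(X))$. Since $\gamma\hat A\gamma=-\hat A$, the operator $-\ri\hat A$ generates the completely contractive semigroup $(\gamma U_\tau\gamma)$. Therefore $\ri\hat A$ generates a $C_0$-group of complete isometries with $U_{-\tau}=\gamma U_\tau\gamma$ (\cite[II.3.11]{EN}). It follows that
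\[ U_{2\tau}=(U_\tau\gamma U_\tau^{-1})\,\gamma . \]
By Lemma \ref{tools}(i), this is a product of two unitary elements of $\Al(C_2(X))$.
\end{proof}

\subsection{Graphs that are right $M$-summands}

The density of $D(A')$ enters only through the following lemma.

\begin{lemma}\label{dense}
Let $A$ be densely defined, and let $G(A)$ be the range of a left $M$-projection $P$. Then $\ker P=\{(-By,y)\,;\;y\in D(B)\}$ for an operator $B$, and $B$ is densely defined if and only if $A'$ is.
\end{lemma}

\begin{proof}
If $(z,0)\in\ker P$, then $\ip zx=0$ for all $x\in D(A)$, so $z=0$. This gives $B$. Write
\[ 1-P=\begin{pmatrix}*&b^*\\b&d\end{pmatrix}\in M_2(\Al(X)). \]
Then $d=bb^*+d^2\ge bb^*$. The kernel of $P$ is the range of $1-P$, and the annihilator of $G(A)$ is the range of $(1-P)'$. Taking second components, we obtain
\[ D(B)=bX+dX,\qquad D(A')=\{f\circ b^*+g\circ d\,;\;f,g\in X'\}. \]
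Put $u_n:=d(d+1/n)^{-1}$. Then $0\le u_n\le1$, and $(1-u_n)d$ and $(1-u_n)b$ tend to $0$ in norm, as do their adjoints. Moreover, $u_nX\subseteq D(B)$ and $X'\circ u_n\subseteq D(A')$. Hence $D(B)$ is dense if and only if $u_ny\to y$ for all $y\in X$, and $D(A')$ is dense if and only if $\norm{g\circ u_n-g}\to0$ for all $g\in X'$.

If $D(A')$ is dense, then $u_ny\to y$ weakly for all $y$, so $D(B)$ is dense.

Now let $D(B)$ be dense and $g\in X'$. Extend $g$ to a $C^*$-algebra containing $j(X)$, and write the extension as a coefficient of a representation. This yields a positive functional $\varphi$ with $|g(y)|^2\le\varphi(\ip yy)$. Let $H_\varphi$ be the Hilbert space obtained from the semi-inner product $\varphi(\ip\cdot\cdot)$ on $X$. Then $g$ is given by a vector $\zeta\in H_\varphi$. The algebra $\Al(X)$ is $^*$-represented on $H_\varphi$, and $u_n\to1$ strongly there. Thus
\[ \norm{g-g\circ u_n}\le\norm\varphi^{1/2}\norm{\zeta-u_n\zeta}\to0.\qedhere \]
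\end{proof}

\begin{proof}[Proof of the equivalence of (a) and (c)]
For any operator $B$, put $G':=\{(-By,y)\,;\;y\in D(B)\}$. Both the symmetry of $\hat A$ with respect to $\ip\cdot\cdot$ and the orthogonality of $G(A)$ and $G'$ amount to
\begin{equation}\label{sym}
\ip{Ax}y=\ip x{By}\qquad(x\in D(A),\ y\in D(B)).
\end{equation}
Furthermore,
\[ (\hat A\mp\ri)(\pm\ri y,x)=\bigl(Ax+y,\ \mp\ri(x-By)\bigr). \]
So each of the operators $\hat A\pm\ri$ is surjective if and only if $G(A)+G'=C_2(X)$.

Assume (a). The generator $\ri\hat A$ is densely defined and $\hat A\pm\ri$ is surjective. Since the group preserves $\ip\cdot\cdot$, differentiation shows that $\hat A$ is symmetric. Hence $C_2(X)$ is the orthogonal sum of $G(A)$ and $G'$. The projection onto $G(A)$ along $G'$ is symmetric, so it is a left $M$-projection. By Lemma \ref{dense}, $A'$ is densely defined.

Assume (c), and take $B$ from Lemma \ref{dense}. Then $\hat A$ is densely defined and symmetric, and $1-\ri\hat A$ is surjective. For $\lambda>0$ and a matrix $v$ over $D(\hat A)$ we have
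\[ \ip{(\lambda-\ri\hat A)v}{(\lambda-\ri\hat A)v}=\lambda^2\ip vv+\ip{\hat Av}{\hat Av}\ge\lambda^2\ip vv. \]
The Lumer--Phillips theorem, applied on each $M_n(C_2(X))$, gives (b) and hence (a).
\end{proof}

Applying this to $tA$, we see that (a) implies (d). The proof also shows how the adjoint is read off from the graph. A right $M$-summand is the range of only one contractive projection (\cite[Theorem 3.10(a)]{BEZ}), and for $G(A)$ the kernel of this projection is $\{(-A^*y,y)\,;\;y\in D(A^*)\}$.

\subsection{Supporting families of norms}

We turn to Theorem \ref{rigid}. First we show that every completely contractive projection becomes orthogonal in a suitable completely contractive image. The averaging argument is in the spirit of \cite{CE} and \cite{You}.

\begin{lemma}\label{average}
Let $P$ be a completely contractive projection on $C_2(X)$ with range $G$. There are a complete contraction $\sigma\colon X\to L(H,K)$ and an orthogonal projection $p$ on $K\oplus K$ such that $\sigma$, applied entrywise, is completely isometric on $G$ and satisfies
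\[ \sigma(Pv)=p\,\sigma(v)\qquad(v\in C_2(X)). \]
\end{lemma}

\begin{proof}
Let $X\subseteq L(H)$, and regard $L(H,H^2)$ and $L(H)$ as corners of $L(H^2\oplus H)$. By the extension and factorization theorems for completely bounded maps (\cite[Theorems 8.2 and 8.4]{Pau}), we have $Pv=V_1^*\pi(v)V_2$ with a representation $\pi$ of $L(H^2\oplus H)$ and contractions $V_1,V_2$. Then $\Psi(b):=V_2^*\pi(0\oplus b)V_2$ is a completely positive contraction on $L(H)$, and
\[ (Pv)^*(Pv)\le\Psi(v^*v) \]
for all matrices $v$ over $C_2(X)$.

Let $\Phi$ be a point-weak$^*$ cluster point of the means $\frac1n\sum_{i=1}^n\Psi^i$. It is a completely positive contraction with $\Phi\circ\Psi=\Phi$. For a matrix $g$ over $G$ we have $g^*g\le\Psi^i(g^*g)$ for all $i$. Consequently
\begin{equation}\label{Phi}
g^*g\le\Phi(g^*g),\qquad\Phi\bigl((Pv)^*(Pv)\bigr)\le\Phi(v^*v).
\end{equation}
Take a Stinespring representation $\Phi=V^*\varrho(\cdot)V$ on a Hilbert space $K$, and put $\sigma(x):=\varrho(x)V$. Then $\sigma(x)^*\sigma(y)=\Phi(x^*y)$. So $\sigma$ is completely contractive, and by \eqref{Phi} it is completely isometric on $G$.

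For $z\in\ker P$, $g\in G$ and $\lambda\in\mathbb C$, the second inequality in \eqref{Phi} with $v=z+\lambda g$ reads
\[ 0\le\Phi(z^*z)+\lambda\Phi(z^*g)+\bar\lambda\Phi(g^*z). \]
This forces $\sigma(z)^*\sigma(g)=\Phi(z^*g)=0$. Hence the projection $p$ onto the closed span of $\sigma(G)H$ has the required property.
\end{proof}

For $\rho>0$ and $\lambda\in[0,1]$, put $w_\rho(\lambda):=(1-\lambda+\rho^2\lambda)^{1/2}$.

\begin{definition}
A family $(M_r)_{r>0}$ of operator space structures on a vector space $D$ is \emph{quadratic} if, for some $t>0$, there is a positive contraction $k\in\Al(D,M_t)$ with
\[ M_r(x)=M_t\bigl(w_{r/t}(k)x\bigr) \]
for all $r>0$ and all matrices $x$. We call $k$ a \emph{slope} of the family at $t$.
\end{definition}

A quadratic family has a slope at every point $\rho t$, namely $k':=\rho^2k\,w_\rho(k)^{-2}$. Indeed, $w_\rho(k)$ is a complete isometry of $(D,M_{\rho t})$ onto $(D,M_t)$ which commutes with $k'$, and $w_\rho(k)\,w_{r/(\rho t)}(k')=w_{r/t}(k)$.

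Now let $A$ be an operator with domain $D$. Let $S$ be a nonempty set of positive numbers, and for each $t\in S$ let $P_t$ be a completely contractive projection onto $G(tA)$. Then $A$ is closed, and the graph norms
\[ N_r(x):=\norm{(x,rAx)}\qquad(r>0) \]
are complete operator space structures on $D$. They satisfy $N_r\le N_{r'}\le(r'/r)N_r$ for $r\le r'$. For $t\in S$, let $\sigma_t$ be the map which Lemma \ref{average} attaches to $P_t$. Define $N^t_r$ and $k_t\colon D\to D$ by
\[ N^t_r(x):=\norm{\sigma_t(x,rAx)},\qquad P_t(0,tAx)=(k_tx,tAk_tx). \]

\begin{proposition}\label{support}
Let $t\in S$.
\begin{enumerate}[(i)]
\item $N^t_r\le N_r$ for all $r$, and $N^t_t=N_t$.
\item The family $(N^t_r)_{r>0}$ is quadratic, with slope $k_t$ at $t$.
\item $N_t\bigl(x+(r/t-1)k_tx\bigr)\le N_r(x)$ for all $r>0$ and all matrices $x$ over $D$.
\item $\norm{\sigma_t(y)}^2\ge\norm y^2-t^2\norm{Ay}^2$ for all matrices $y$ over $D$.
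\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is contained in Lemma \ref{average}. Thus $\eta(x):=\sigma_t(x,tAx)$ is a complete isometry on $(D,N_t)$, and $p\,\eta(x)=\eta(x)$. With $q:=0\oplus1$ on $K\oplus K$ we have $\eta(k_tx)=pqp\,\eta(x)$. So $k_t$ is a positive contraction in $\Al(D,N_t)$, and $\eta(f(k_t)x)=f(pqp)\eta(x)$ for continuous $f$. Therefore
\[ N_t\bigl(w_{r/t}(k_t)x\bigr)^2=\bigl\lVert\eta(x)^*\bigl(1-q+(r/t)^2q\bigr)\eta(x)\bigr\rVert=N^t_r(x)^2, \]
which is (ii). For (iii), apply $P_t$ to $(x,rAx)=(x,tAx)+(r/t-1)(0,tAx)$. Finally,
\[ \norm y^2\le N_t(y)^2=N^t_t(y)^2\le\norm{\sigma_t(y)}^2+t^2\norm{Ay}^2.\qedhere \]
\end{proof}

Suppose that $A$ is densely defined and $\inf S=0$. Since the $\sigma_t$ are complete contractions, (iv) gives $\norm{\sigma_t(y)}\to\norm y$ as $t\to0$ in $S$, for every matrix $y$ over $X$. In particular,
\begin{equation}\label{pointwise}
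\lim_{t\to0,\ t\in S}N^t_r(x)=N_r(x)
\end{equation}
for every $r>0$ and every matrix $x$ over $D$. Our aim is to make this convergence uniform.

\subsection{Transport of multipliers}

The slopes $k_t$ are multipliers for different operator space structures. To compare them, we compose many neighboring projections. This is a discrete version of Kato's parallel transport \cite{Kat}, but no regularity of $t\mapsto P_t$ is available here.

For $m\ge2$, an \emph{$m$-chain} is a sequence $t_0<\dots<t_m$ in $S$ with
\[ \Bigl|\log\frac{t_j}{t_{j-1}}-\frac1m\Bigr|\le\frac1{m^2}\qquad(1\le j\le m). \]
Note that $|\log(t_m/t_0)-1|\le1/m$.

\begin{proposition}\label{monotone}
For all $\eps>0$ and $R>1$ there is an $m\ge2$, independent of $X$, $A$, $S$ and the projections, such that every $m$-chain satisfies
\[ N^{t_0}_r\le(1+\eps)N^{t_m}_r\qquad(t_m\le r\le Rt_m). \]
\end{proposition}

\begin{proof}
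Otherwise there are, for every $m\ge2$, an operator space, an operator, an $m$-chain with its projections, a number $r_m\in[t_m,Rt_m]$ and a matrix $x_m$ such that
\begin{equation}\label{contra}
N^{t_0}_{r_m}(x_m)>(1+\eps)N^{t_m}_{r_m}(x_m).
\end{equation}
We suppress the dependence of the other data on $m$. Replacing $X$ by some $M_n(X)$, and all maps by their amplifications, we may assume that $x_m\in D$. Rescaling $A$ and $x_m$, we may assume that $t_0=1$ and $N_1(x_m)=1$. Then $t_m\to\re$.

\emph{Step 1: Construction of almost isometries.}
Fix $m$, and put $h:=1/m$, $D_j:=(D,N_{t_j})$ and $k_j:=k_{t_j}$. All estimates refer to cb-norms, and all implied constants are absolute.

We have $t_{j\pm1}/t_j-1=\pm h+O(h^2)$. Also $\cb{k_j}\le1$ on $D_j$, and the norms of $D_j$ and $D_{j\pm1}$ differ by a factor of at most $\re$. So Proposition \ref{support}(iii) gives
\begin{equation}\label{step}
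\cb{\re^{\pm hk_j}\colon D_{j\pm1}\to D_j}\le1+O(h^2).
\end{equation}
Put $W_j:=\re^{-hk_j}\cdots\re^{-hk_1}$ for $1\le j\le m$. By \eqref{step}, $W_j\colon D_0\to D_j$ has norm at most $1+O(h)$. To estimate the inverse, we write
\[ W_j^{-1}=\re^{-hk_0}\bigl(\re^{hk_0}\re^{hk_1}\cdots\re^{hk_{j-1}}\bigr)\re^{hk_j}. \]
By \eqref{step}, the bracket maps $D_j$ to $D_0$ with norm at most $1+O(h)$. The outer factors have norm at most $\re^h$ on $D_0$ and on $D_j$, respectively. Thus
\begin{equation}\label{almost}
\cb{W_j\colon D_0\to D_j}\le1+O(h),\qquad\cb{W_j^{-1}\colon D_j\to D_0}\le1+O(h).
\end{equation}

Put $l_j:=W_j^{-1}k_jW_j$, regarded as a map on $D_0$. Since $k_j$ commutes with $\re^{-hk_j}$, we have $W_j=W_{j-1}\re^{-hl_j}$, where $W_0:=1$. Hence
\begin{equation}\label{product}
W_m=\re^{-hl_1}\cdots\re^{-hl_m}.
\end{equation}
By \eqref{almost} and Lemma \ref{tools}(iii), each $c=l_j$ satisfies
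\begin{equation}\label{herm}
\cb{1+\ri\theta(c\oplus0)}\le(1+O(h))(1+\theta^2)^{1/2}\qquad(\theta\in\mathbb R)
\end{equation}
on $C_2(D_0)$. The same inequality then holds for every convex combination $c$ of $l_1,\dots,l_m$.

\emph{Step 2: The limit is a multiplier.}
Let $Y$ be the ultraproduct over $m$ of the spaces $D_0$. Let $W$, $k$ and $l$ be the maps on $Y$ induced by $W_m$, $k_0$ and $l_m$. By \eqref{herm} and Lemma \ref{tools}(iii), any sequence of convex combinations as above induces a self-adjoint element of $\Al(Y)$. In particular $l$ is self-adjoint, and $0\le l\le1$ because $\cb{1-2l_m}\le1+O(h)$. Also $0\le k\le1$ by Lemma \ref{tools}(iv).

Fix $L\in\mathbb N$. For $m\ge L$, divide $\{1,\dots,m\}$ into $L$ consecutive blocks $I_1,\dots,I_L$ with at most $2m/L$ elements each, and put $c_i:=h\sum_{j\in I_i}l_j$. The $l_j$ are uniformly bounded. So the product of the factors $\re^{-hl_j}$ with $j\in I_i$ equals $1-c_i+O(L^{-2})$, and $c_i=O(L^{-1})$. By \eqref{product},
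\[ W_m=(1-c_1)\cdots(1-c_L)+O(L^{-1}), \]
and likewise $W_m^{-1}=(1+c_L)\cdots(1+c_1)+O(L^{-1})$. Each $c_i$ is a bounded scalar multiple of a convex combination of the $l_j$, so it induces an element of $\Al(Y)$. This algebra is closed in the cb-norm. Letting $L\to\infty$, we conclude that $W,W^{-1}\in\Al(Y)$.

\emph{Step 3: Extrapolation.}
For $r>0$, define invertible elements of $\Al(Y)$ by
\[ v_r:=w_r(k),\qquad u_r:=w_{r/\re}(l)\,W^{-1}. \]
Let $y=(y_m)$ be a matrix over $Y$, and let $\rho_m\to r$ along $\U$. By Proposition \ref{support}(ii) and \eqref{almost},
\begin{equation}\label{limits}
\lim_\U N^{t_0}_{\rho_m}(y_m)=\norm{v_ry},\qquad\lim_\U N^{t_m}_{\rho_m}(y_m)=\norm{u_ry}.
\end{equation}
For the second formula, note that $W_m^{-1}f(k_m)=f(l_m)W_m^{-1}$ for polynomials $f$, and approximate $w_{r/\re}$ uniformly.

Put $F(r):=u_r^*u_r-v_r^*v_r$. Proposition \ref{support}(i) gives $N^{t_m}_1\le N^{t_0}_1$ and $N^{t_0}_{t_m}\le N^{t_m}_{t_m}$. By \eqref{limits} and Lemma \ref{tools}(ii), this means $F(1)\le0\le F(\re)$. But $F$ is an affine function of $r^2$. Hence
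\[ F(r)=F(\re)+\frac{r^2-\re^2}{\re^2-1}\bigl(F(\re)-F(1)\bigr)\ge0\qquad(r\ge\re). \]
Now take $r:=\lim_\U r_m\in[\re,R\re]$ and the unit vector $x:=(x_m)\in Y$. We obtain $\norm{v_rx}\le\norm{u_rx}$, whereas \eqref{contra} gives $\norm{v_rx}\ge(1+\eps)\norm{u_rx}>0$. This is a contradiction.
\end{proof}

\subsection{Rigidity of the projections}

It remains to see that uniform convergence in \eqref{pointwise} is enough, and to obtain it from Proposition \ref{monotone}.

\begin{lemma}\label{uniform}
Let $A$ be densely defined. Suppose that there is a sequence $(s_n)$ in $S$ such that, for every $r>0$, we have $N_r\le C_n(r)N^{s_n}_r$ with constants $C_n(r)\to1$. Then $P_t$ is a left $M$-projection for every $t\in S$.
\end{lemma}

\begin{proof}
Fix $t\in S$, and let $Y$ be the ultrapower of $(D,N_t)$. By assumption, $Y$ is also the ultraproduct of the spaces $(D,N^{s_n}_t)$. Let $k'$ be induced by slopes at $t$ of the quadratic families $(N^{s_n}_r)_r$, and let $k$ be induced by $k_t$. Both are positive contractions in $\Al(Y)$. For $r>0$ and a matrix $y=(y_n)$ over $Y$ we have
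\begin{equation}\label{compare}
\norm{w_{r/t}(k)y}=\lim_\U N^t_r(y_n)\le\lim_\U N_r(y_n)=\lim_\U N^{s_n}_r(y_n)=\norm{w_{r/t}(k')y}.
\end{equation}
Lemma \ref{tools}(ii) yields $(\rho^2-1)k\le(\rho^2-1)k'$ for all $\rho>0$. Since $\rho^2-1$ takes both signs, $k=k'$. So equality holds in \eqref{compare}, and constant sequences give $N^t_r=N_r$ for all $r$.

Letting $r\to0$, we see that $\sigma_t$ is completely isometric on $D$, hence on $X$. The identity $\sigma_t(P_tv)=p\,\sigma_t(v)$ now shows that $P_t$ is an orthogonal projection in $\Al(C_2(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For each integer $\nu\ge0$, let $m(\nu)$ be the number which Proposition \ref{monotone} provides for $\eps=2^{-\nu}$ and $R=\re^{2\nu+2}$. Put
\[ \omega(u):=\min\{m(\nu)^{-2}\,;\;\nu\ge0,\ u\le\re^{-\nu}\}. \]
Let $S$ be $\omega$-dense, and let $t\in S$ be sufficiently small. Define $\nu=\nu(t)$ by $\re^{-\nu-1}<t\le\re^{-\nu}$, and put $m:=m(\nu)$. Starting from $t_m:=t$, choose $t_{j-1}\in S\cap[u,u\re^{\omega(u)}]$ with $u=t_j\re^{-1/m}$. This produces an $m$-chain. Since $Rt\ge1/t$, its first point $t':=t_0$ satisfies
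\[ t'\le\re^{-1/2}t,\qquad N^{t'}_r\le(1+2^{-\nu})N^t_r\quad(t\le r\le1/t). \]

Repeat the construction with $t'$ in place of $t$, and so on. We get a null sequence in $S$ along which each value of $\nu$ occurs at most twice. Multiplying the inequalities and using \eqref{pointwise}, we arrive at
\[ N_r\le C(t)N^t_r\quad(t\le r\le1/t),\qquad C(t):=\prod_{\nu\ge\nu(t)}(1+2^{-\nu})^2. \]
As $C(t)\to1$ for $t\to0$, Lemma \ref{uniform} applies to any null sequence in $S$. So every $P_t$ is a left $M$-projection.

If $A'$ is densely defined as well, then $tA$ satisfies condition (c) of Theorem \ref{main} for $t\in S$. Hence $tA$, and therefore $A$, is an unbounded multiplier.
\end{proof}

Taking $S=(0,\infty)$ shows that (d) implies (a). This completes the proof of Theorem \ref{main}.

\subsection{Regular operators and bounded multipliers}

For Hilbert $C^*$-modules, Theorems \ref{main} and \ref{rigid} take the following form.

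\begin{corollary}
Let $E$ be a Hilbert $C^*$-module and $A$ a densely defined $\mathbb C$-linear operator on $E$. Suppose that $G(tA)$ is completely $1$-complemented in $E\oplus E$ for every $t>0$. Then $A$ is a module map with orthogonally complemented graph, and $A$ is regular if and only if $A'$ is densely defined.
\end{corollary}

The metric criteria of \cite{BEZ} describe the unitary elements, the self-adjoint elements and the projections of $\Al(X)$. We obtain one for all elements, and here any null sequence suffices.

\begin{corollary}\label{bounded}
Let $T\colon X\to X$ be completely bounded, and let $S\subseteq(0,\infty)$ satisfy $\inf S=0$. Then $T\in\Al(X)$ if and only if $G(tT)$ is completely $1$-complemented for all $t\in S$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}. Conversely, Proposition \ref{support}(iv) gives $\norm{\sigma_t(y)}^2\ge(1-t^2\cb T^2)\norm y^2$ for all matrices $y$, so Lemma \ref{uniform} applies. By Theorem \ref{main}, $T\in\Au(X)$. Thus \eqref{sym} holds for $T$ and a densely defined $B$, and
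\[ \norm{By}^2=\norm{\ip{TBy}y}\le\norm T\,\norm{By}\,\norm y. \]
So $B$ extends continuously to $X$, and the extension is an adjoint of $T$.
\end{proof}

\section{Necessity of the assumptions}

\subsection{The set of parameters}

For unbounded operators, the set $S$ in Theorem \ref{rigid} cannot be an arbitrary null sequence. Our construction uses the description of the $1$-complemented hyperplanes of $c_0$ due to J.~Blatter and E.~W.~Cheney \cite{BC}, of which only the elementary direction is needed.

\begin{theorem}\label{gaps}
Let $S\subseteq(0,\infty)$ be such that $\Sigma:=\{1/t\,;\;t\in S\}$ misses arbitrarily long subintervals of $(0,\infty)$. Then there is a closed operator $A$ on $c_0$ such that $A$ and $A'$ are densely defined and $G(tA)$ is completely $1$-complemented for all $t\in S$, but $A\notin\Au(c_0)$.
\end{theorem}

This covers every bounded-below set $S\subseteq[t_0,\infty)$ with $t_0>0$, the sequence $2^{-n}$, and the sequences $n^{-\alpha}$ with $\alpha>1$.

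\begin{proof}
Put $r_0:=1$ and $\eps_0:=1/8$. For $n\ge1$, put $L_n:=256\,r_{n-1}/\eps_{n-1}$, choose $r_n\ge2L_n$ with $(r_n-L_n,r_n+L_n)\cap\Sigma=\emptyset$, and put
\[ \eps_n:=\frac{L_n}{4r_n}\le\frac18,\qquad a_n:=\frac{\eps_{n-1}r_n}8. \]
Then $r_{n-1}/a_n=\eps_n/8$. So each term of the sequence $r_0,a_1,r_1,a_2,\dots$ is at least $64$ times the preceding one. Define
\[ \psi_n(r):=\phi_n(r^2+a_n^2)^{-1/2}\qquad(r\ge0), \]
where $\phi_1:=1$ and $\phi_{n+1}$ is determined by $\psi_{n+1}(r_n)=\psi_n(r_n)$. The sequence $(\phi_n)$ is increasing.

The quotient $\rho_n:=\psi_{n+1}/\psi_n$ is an increasing function, given by
\[ \rho_n(r)^2=\frac{r^2+a_n^2}{r^2+a_{n+1}^2}\cdot\frac{r_n^2+a_{n+1}^2}{r_n^2+a_n^2}. \]
We read off
\begin{equation}\label{far}
\rho_n(a_n)\le\frac{2a_n}{r_n}=\frac{\eps_{n-1}}4,\qquad\rho_n(a_{n+1})^{-1}\le\frac{2r_n}{a_{n+1}}=\frac{\eps_{n+1}}4.
\end{equation}
On $[r_n/2,3r_n/2]$ we have
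\[ (\log\rho_n)'(r)=\frac r{r^2+a_n^2}-\frac r{r^2+a_{n+1}^2}\ge\frac1{2r_n}. \]
Since $\rho_n(r_n)=1$ and $\re^{-2\eps_n}\le1-\eps_n$, it follows that
\begin{equation}\label{near}
\rho_n(r_n-L_n)\le1-\eps_n,\qquad\rho_n(r_n+L_n)^{-1}\le1-\eps_n.
\end{equation}

Let $r\in\Sigma$. Choose $n\ge1$ with $r_{n-1}+L_{n-1}\le r\le r_n-L_n$, where the lower bound is omitted for $n=1$. We claim that
\begin{equation}\label{dominate}
\sum_{j\ne n}\psi_j(r)\le\psi_n(r).
\end{equation}
Let $s_+$ and $s_-$ be the sums of $\psi_j(r)/\psi_n(r)$ over $j>n$ and over $j<n$. We have $a_j\le r$ for $j<n$ and $r\le a_j$ for $j>n$. Comparison with geometric series, using \eqref{far}, gives
\[ s_+\le\rho_n(r)(1+\eps_n/2),\qquad s_-\le\rho_{n-1}(r)^{-1}(1+\eps_{n-1}/2), \]
with $s_-=0$ for $n=1$. If $r\le a_n$, then \eqref{far} and \eqref{near} yield $s_+\le\eps_{n-1}/2$ and $s_-\le1-\eps_{n-1}/2$. If $r\ge a_n$, they yield $s_-\le\eps_n/2$ and $s_+\le1-\eps_n/2$. This proves \eqref{dominate}.

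By \eqref{far} we also have $\sum_j\phi_j/a_j=\sum_j\psi_j(0)<\infty$. So we may define
\[ D(A):=\Bigl\{x\in c_0\,;\;(a_jx_j)_j\in c_0,\ \sum_j\phi_jx_j=0\Bigr\},\qquad Ax:=(a_jx_j)_j. \]
This operator is closed. The vectors $e_i-\frac1N\sum_{j=i+1}^{i+N}(\phi_i/\phi_j)e_j$ lie in $D(A)$ and tend to the unit vector $e_i$ as $N\to\infty$, so $D(A)$ is dense. The domain of $A'$ contains all finitely supported sequences, so it is dense too. However, $\phi_2e_1-\phi_1e_2\in D(A)$ and $e_1\notin D(A)$. Thus $D(A)$ is not a submodule, and $A$ is not regular.

Finally, let $t\in S$ and $r=1/t$, and let $n$ be as in \eqref{dominate}. Put
\[ \alpha_j:=r(r^2+a_j^2)^{-1/2},\qquad\beta_j:=a_j(r^2+a_j^2)^{-1/2}. \]
The maps $Vz:=(\alpha z,\beta z)$ and $V^*(x,y):=\alpha x+\beta y$ between $c_0$ and $C_2(c_0)$ are complete contractions with $V^*V=1$. Moreover, $V$ maps the hyperplane $Z:=\{z\,;\;\sum_j\psi_j(r)z_j=0\}$ onto $G(tA)$. Let $Q$ be the projection onto $Z$ which replaces the $n$th coordinate of $z$ by $-\sum_{j\ne n}\psi_j(r)z_j/\psi_n(r)$. It is contractive by \eqref{dominate}, hence completely contractive, since $c_0$ is commutative. So $VQV^*$ is a completely contractive projection onto $G(tA)$.
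\end{proof}

The function $\omega$ of Theorem \ref{rigid} comes from a compactness argument and is not explicit. Thus a range of sets remains undecided between Theorems \ref{rigid} and \ref{gaps}. In particular, we do not know whether it suffices to test $t=1/n$, $n\in\mathbb N$.

\subsection{The remaining assumptions}

Contractivity cannot replace complete contractivity in part (b) or (d) of Theorem \ref{main}.

\begin{example}
Let $X$ be $\mathbb C^2$, with matrix norms given by the maximum of the row and the column structure. Then $C_2(X)$ is isometrically a Hilbert space. Let $A$ be the projection onto the first coordinate. Every graph $G(tA)$ is the range of a contractive projection, and for $B=A$ the operator $\ri\hat A$ generates a group of isometries.

If $A$ were an unbounded multiplier, it would lie in $\Al(X)$ by Theorem \ref{main} and Corollary \ref{bounded}. Being a contractive idempotent, it would be a left $M$-projection, and $x\mapsto(Ax,x-Ax)$ would be completely isometric. But this map takes the row $(e_1\ e_2)$, of norm $\sqrt2$, to the diagonal matrix $e_1\oplus e_2$, of norm $1$.
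\end{example}

Nor can the density of $D(A')$ be omitted from (c) or (d). Operators with orthogonally complemented graph which fail to be regular are studied in \cite{GS}. We record a simple densely defined one.

\begin{example}
Let $V$ be the weighted shift on $\ell^2$ with $Ve_1=0$ and $Ve_{n+1}=e_n/n$. It is quasinilpotent and has dense range. On the Hilbert $C[0,1]$-module $E:=C([0,1],\ell^2)$, define an adjointable operator by $(Tx)(\lambda):=(V+\lambda)x(\lambda)$. Since $V+\lambda$ is invertible for $\lambda>0$, the operator $T$ is injective. A partition of unity shows that its range is dense. So $A:=T^{-1}$ is densely defined.

The graph $G(tA)$ is the range of the adjointable map $J\colon y\mapsto(Ty,ty)$, and $J^*J=T^*T+t^2$ is invertible. Hence $G(tA)$ is a right $M$-summand for every $t>0$. But the module adjoint of $A$ has domain $T^*E$, and every $y\in T^*E$ satisfies $y(0)\perp e_1$. So this domain is not dense, and $A$ is not regular.
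\end{example}

\end{document}
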